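\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\triple}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{The Johnson--N\'ed\'elec Coupling for the Wave Equation:\\ Instability and a Sharp Time-Step Condition}
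\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Laplace equation, the Johnson--N\'ed\'elec coupling of finite and boundary elements is stable on every Lipschitz interface, whatever the discrete spaces. We show that this fails for the wave equation. Every polygon carries a quasi-uniform family of meshes on which the standard lowest-order coupling has modes with growth rate of order $1/h$. For one fixed source, smooth in time, the convolution quadrature solutions then grow at least like $e^{c/h}$ along a subsequence, on a fixed time interval. This happens for the trapezoidal rule with any fixed ratio of time step $\tau$ to mesh size $h$, and for BDF1 and BDF2 when the ratio is small.

We also prove that a lower bound on the time step restores stability, on all shape-regular meshes in two and three dimensions. With BDF1 the method converges at the rate $O(h+\tau)$ if $\tau\ge Ch$, and the counterexample shows that this condition is sharp. With BDF2 the rate is $O(h+\tau^2)$ if $\tau\ge Ch^\beta$, where $\beta>2/3$, and $\beta=8/9$ for convex domains.
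\end{abstract}

\section{Introduction}

Coupling finite element methods (FEMs) with boundary element methods (BEMs) is a standard way of solving partial differential equations in unbounded regions. Finite elements handle a bounded part that contains the sources and inhomogeneities, and boundary integral equations account for the rest of space. There are two main families of couplings. The symmetric coupling of Costabel \cite{Co87} uses both Calder\'on identities and four boundary integral operators. The one-equation coupling of Johnson and N\'ed\'elec \cite{JN80} uses one identity, and needs only the single- and double-layer operators.

For the Laplace equation both families are well understood. The analysis in \cite{JN80} required a smooth interface. Sayas \cite{Sa09} removed this restriction almost thirty years later, by proving stability on Lipschitz interfaces for essentially arbitrary discrete spaces. His result was extended to variable and nonlinear coefficients in \cite{St11,Au13}, and to parabolic--elliptic problems in \cite{EES18}.

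For the wave equation, the stability theories of Abboud, Joly, Rodr\'iguez and Terrasse \cite{AJRT11}, Banjai, Lubich and Sayas \cite{BLS15}, and Hassell and Sayas \cite{HS16} all rest on both Calder\'on identities. The one-equation coupling is also used in computations, for instance as a non-reflecting boundary condition by Falletta and Monegato \cite{FM14}. To our knowledge, neither a convergence theorem nor a counterexample has been available for it in two or three dimensions. The closest negative result is that of Boisneault, Bonazzoli, Claeys and Marchand \cite[Proposition 3.5]{BBCM26}, who show that the boundary part of the time-harmonic form lacks the dissipative sign. This does not decide stability: the same form, before discretization, is uniquely solvable at all frequencies that correspond to growth in time.

This paper settles the question of whether Sayas's theorem extends to the wave equation. It does not. On every polygon, with piecewise linear finite elements and piecewise constant boundary elements on matching quasi-uniform meshes, the method can diverge exponentially as $h\to0$. On the other hand, it converges at the expected rate if it is combined with a dissipative time discretization whose step is not too small. For the implicit Euler method the two results match, and the condition is $\tau\ge Ch$.

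We follow the approach that Hsiao and S\'anchez-Vizuet \cite{HSV20} applied to thermoelasticity, which has its roots in \cite{BH86,LS09}. Layer potentials are treated as solutions of transmission problems in the Laplace domain, a non-symmetric system is made coercive by a rescaling that depends on the Laplace parameter $s$, and bounds explicit in $s$ are carried to the time domain by Lubich's calculus \cite{Lu94}. Here the rescaling yields coercivity only in the sector $|\arg s|<\pi/3$. We enlarge this region by a duality argument of the type due to Schatz \cite{Sc74}. In the counterexample, the rescaling $\operatorname{diag}(\bar s,s)$ controls all but six of the unknowns, and the instability is found in those six. The use of the potential inside the finite element domain as an auxiliary unknown is Sayas's idea \cite{Sa09}.

Section \ref{sec:gov} describes the method, and Section \ref{sec:trans} rewrites it as a transmission problem. Section \ref{sec:est} gives a region of the complex plane in which it is stable, and Section \ref{sec:sing} constructs the growing modes. The two main theorems are in Section \ref{sec:time}, followed by remarks on what they leave open. An explicit computation with logarithmic potentials is placed in the appendix.

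\section{Governing equations}\label{sec:gov}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz polygon or polyhedron with boundary $\Gamma$ and outer normal $\nu$. Let $\rho\in L^\infty(\R^d)$ be real and bounded below by a positive constant, with $\rho-1$ compactly supported in $\Omega$. We consider
\begin{equation}\label{eq:wave}
\rho\,\partial_t^2u-\Delta u=f\quad\text{in }\R^d\times\R,\qquad u=f=0\quad\text{for }t\le0,
\end{equation}
where $f(t)\in L^2(\Omega)$. Functions on $\Omega$ are extended by zero when necessary. Keeping the same letters for Laplace transforms, we obtain
\begin{equation}\label{eq:lap}
s^2\rho u-\Delta u=f,\qquad s\in\C_+:=\{s:\sigma:=\re s>0\}.
\end{equation}

The $L^2$ pairings $(\cdot,\cdot)$ and the duality $\langle\cdot,\cdot\rangle$ on $\Gamma$ are bilinear. For an open set $\mathcal O$ and $k>0$, put
\[
a_{s,\mathcal O}(u,v):=\int_{\mathcal O}(\nabla u\cdot\nabla v+s^2uv)\,dx,\qquad
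\|u\|_{k,\mathcal O}^2:=a_{k,\mathcal O}(u,\bar u).
\]
Then
\begin{equation}\label{eq:resc}
\re\big(\bar s\,a_{s,\mathcal O}(u,\bar u)\big)=\sigma\|u\|_{|s|,\mathcal O}^2,\qquad
|a_{s,\mathcal O}(u,v)|\le\|u\|_{|s|,\mathcal O}\|v\|_{|s|,\mathcal O}.
\end{equation}

Let $\Phi_s$ be the decaying fundamental solution of $s^2-\Delta$. The single- and double-layer potentials $\mathcal S(s)$ and $\mathcal D(s)$ have kernels $\Phi_s(x-y)$ and $\partial_{\nu(y)}\Phi_s(x-y)$. The boundary operators with the same kernels are $\cV(s)$ and $\cK(s)$. We write $\gamma^-$ and $\gamma^+$ for the interior and exterior traces, and $\gamma$ when no distinction is needed.

We use the following standard facts \cite{LS09,Sa16}. For $\phi\in H^{1/2}(\Gamma)$ and $\lambda\in H^{-1/2}(\Gamma)$, the function $U=\mathcal D(s)\phi-\mathcal S(s)\lambda$ is the only element of $H^1(\R^d\setminus\Gamma)$ with
\begin{equation}\label{eq:pot}
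\gamma^+U-\gamma^-U=\phi,\qquad
a_{s,\R^d\setminus\Gamma}(U,W)=-\langle\lambda,\gamma W\rangle\quad\forall W\in H^1(\R^d).
\end{equation}
Its interior trace is $\gamma^-U=-\cV(s)\lambda-(\frac12-\cK(s))\phi$. From \eqref{eq:resc} and \eqref{eq:pot},
\begin{equation}\label{eq:Vpos}
\re\big(s\langle\bar\lambda,\cV(s)\lambda\rangle\big)=\sigma\|\mathcal S(s)\lambda\|^2_{|s|,\R^d}.
\end{equation}

Let $\mathcal T_h$ be a shape-regular family of conforming simplicial meshes of $\Omega$, with element diameters at most $h$. Let $V_h\subset H^1(\Omega)$ and $X_h\subset H^{-1/2}(\Gamma)$ be finite-dimensional complex spaces spanned by real functions. We assume that $V_h$ contains the continuous piecewise linear functions, and that $X_h$ contains the piecewise constants on the induced mesh of $\Gamma$. If there are no other functions, we speak of the \emph{lowest-order pair}.

The Johnson--N\'ed\'elec method approximates $u|_\Omega$ and $\lambda:=\partial_\nu u$ by $(u_h,\lambda_h)\in V_h\times X_h$ such that
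\begin{equation}\label{eq:JN}
\begin{aligned}
(\nabla u_h,\nabla v)_\Omega+s^2(\rho u_h,v)_\Omega-\langle\lambda_h,\gamma v\rangle&=(f,v)_\Omega&&\forall v\in V_h,\\
\langle\mu,(\tfrac12-\cK(s))\gamma u_h\rangle+\langle\mu,\cV(s)\lambda_h\rangle&=0&&\forall\mu\in X_h.
\end{aligned}
\end{equation}
We call $s\in\C_+$ a \emph{singular frequency} if the matrix of \eqref{eq:JN} is not invertible. A null vector, multiplied by $e^{st}$, is then an exponentially growing mode of the method in continuous time.

Time is discretized by convolution quadrature, with step $\tau$, nodes $t_j=j\tau$, and one of the symbols
\[
\delta(\zeta)=\sum_{i=1}^p\frac{(1-\zeta)^i}{i}\quad(\text{BDF}p,\ p=1,2),\qquad
\delta(\zeta)=2\,\frac{1-\zeta}{1+\zeta}\quad(\text{trapezoidal rule}).
\]
The \emph{fully discrete solution} $(u_h^j,\lambda_h^j)_{j\ge0}$ is defined as follows. The power series $\sum_j(u_h^j,\lambda_h^j)\zeta^j$ solves \eqref{eq:JN} with $s=\delta(\zeta)/\tau$ and with source $\sum_jf(t_j)\zeta^j$. Comparing coefficients gives a time-stepping scheme, which is well defined if $\delta(0)/\tau$ is not a singular frequency.

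\section{The coupled transmission problem}\label{sec:trans}

For pairs $\bx=(u,w)$ and $\by=(v,W)$ in $H^1(\Omega)\times H^1(\R^d)$, define
\begin{align*}
\cB^0_s(\bx,\by)&:=a_{s,\R^d}(w,W)-a_{s,\Omega}(u,W-v),\\
\cB_s(\bx,\by)&:=\cB^0_s(\bx,\by)+s^2((\rho-1)u,v)_\Omega,
\end{align*}
and $\triple{\bx}_k^2:=\|u\|_{k,\Omega}^2+\|w\|_{k,\R^d}^2$. We need two spaces, neither of which depends on $s$:
\begin{align*}
\cW&:=\{(v,W)\in H^1(\Omega)\times H^1(\R^d):\gamma W=\gamma v\},\\
\cW_h&:=\{(v,W)\in V_h\times H^1(\R^d):\langle\mu,\gamma W-\gamma v\rangle=0\ \ \forall\mu\in X_h\}.
\end{align*}

\begin{proposition}\label{pr:equiv}
Let $s\in\C_+$. The formula $w_h=1_\Omega u_h+\mathcal D(s)\gamma u_h-\mathcal S(s)\lambda_h$ defines a bijection from the solutions of \eqref{eq:JN} onto the pairs $\bx_h=(u_h,w_h)\in\cW_h$ with
\begin{equation}\label{eq:var}
\cB_s(\bx_h,\by)=(f,v)_\Omega\qquad\forall\by=(v,W)\in\cW_h.
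\end{equation}
Moreover,
\begin{equation}\label{eq:flux}
\langle\lambda_h,\gamma W\rangle=a_{s,\Omega}(u_h,W)-a_{s,\R^d}(w_h,W)\qquad\forall W\in H^1(\R^d).
\end{equation}
\end{proposition}

\begin{proof}
Let $(u_h,\lambda_h)$ solve \eqref{eq:JN}, and put $U=w_h-1_\Omega u_h$. By \eqref{eq:pot}, $w_h\in H^1(\R^d)$ and \eqref{eq:flux} holds. The second equation of \eqref{eq:JN} says that $\gamma^-U$ is annihilated by $X_h$, so $\bx_h\in\cW_h$. Combining \eqref{eq:flux} with the first equation gives
\begin{equation}\label{eq:mult}
\cB_s(\bx_h,\by)+\langle\lambda_h,\gamma W-\gamma v\rangle=(f,v)_\Omega\qquad\forall\by\in V_h\times H^1(\R^d),
\end{equation}
and hence \eqref{eq:var}.

Conversely, $\cW_h$ is defined by finitely many independent constraints. Therefore \eqref{eq:var} implies \eqref{eq:mult} for a unique $\lambda_h\in X_h$. Taking $W=0$ gives the first equation of \eqref{eq:JN}. Taking $v=0$ gives \eqref{eq:flux}, so that $w_h-1_\Omega u_h$ is the potential characterized by \eqref{eq:pot}. The second equation now follows from $\bx_h\in\cW_h$.
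\end{proof}

\begin{corollary}\label{co:sector}
For all $s\in\C_+$ and $\bx\in H^1(\Omega)\times H^1(\R^d)$,
\begin{equation}\label{eq:coer}
\re\big(\bar s\,\cB_s^0(\bx,\bar\bx)\big)\ge\big(\sigma-\tfrac12|s|\big)\triple{\bx}_{|s|}^2.
\end{equation}
In particular, if $\rho\equiv1$, there are no singular frequencies with $|\arg s|<\pi/3$.
\end{corollary}

\begin{proof}
We have $\cB^0_s(\bx,\bar\bx)=a_{s,\R^d}(w,\bar w)+a_{s,\Omega}(u,\bar u)-a_{s,\Omega}(u,\bar w)$. Apply \eqref{eq:resc} to the three terms.
\end{proof}

For real $s$ this is the mechanism of \cite{Sa09}. The wave equation, however, involves values of $s$ whose argument is arbitrarily close to $\pm\pi/2$.

\section{Estimates in the Laplace domain}\label{sec:est}

In this section $\sigma\ge1$ and $k:=|s|$. Constants depend only on $\Omega$, $\rho$ and the shape regularity of the meshes. We fix $\alpha\in(1/2,1]$ such that
\begin{equation}\label{eq:reg}
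\|z\|_{H^{1+\alpha}(\Omega)}\le C\|\Delta z\|_{H^{\alpha-1}(\Omega)}
\quad\text{for }z\in H_0^1(\Omega)\text{ with }\Delta z\in L^2(\Omega).
\end{equation}
Such an $\alpha$ exists for every Lipschitz polygon or polyhedron, and $\alpha=1$ is admissible if $\Omega$ is convex \cite{Da88,Gr85}. Let $\cH:=L^2(\Omega)\times L^2(\R^d)$, with pairing $(\bg,\by):=(g_1,v)_\Omega+(g_2,W)_{\R^d}$.

\begin{lemma}\label{le:cont}
For every $\bg\in\cH$ there is a unique $\bx=R(s)\bg\in\cW$ with $\cB_s(\bx,\by)=(\bg,\by)$ for all $\by\in\cW$. It satisfies $\triple{\bx}_k\le C\sigma^{-1}\|\bg\|_\cH$. If $\bg=(f,0)$, then $\bx=(u|_\Omega,u)$, where $u$ solves \eqref{eq:lap}.
\end{lemma}

\begin{proof}
Put $z=w|_\Omega-u\in H_0^1(\Omega)$. The space $\cW$ is the sum of the pairs $(0,W)$ with $W\in H_0^1(\Omega)$ and the pairs $(W|_\Omega,W)$ with $W\in H^1(\R^d)$. The problem is therefore equivalent to the triangular system
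\begin{equation}\label{eq:tri}
(s^2-\Delta)z=g_2\ \text{ in }\Omega,\qquad
(s^2\rho-\Delta)w=g_1+g_2+s^2(\rho-1)z\ \text{ in }\R^d.
\end{equation}
Both equations are coercive after multiplication by $\bar s$. In particular, $\|z\|_{k,\Omega}\le\sigma^{-1}\|g_2\|$. Choose $\chi\in C_c^\infty(\Omega)$ equal to one on the support of $\rho-1$. Then
\[
(s^2\rho-\Delta)(w-\chi z)=g_1+(1-\chi)g_2+2\nabla\chi\cdot\nabla z+z\Delta\chi .
\]
The right side has $L^2$ norm at most $C\|\bg\|_\cH$, so $\|w-\chi z\|_{k,\R^d}\le C\sigma^{-1}\|\bg\|_\cH$. Finally, if $g_2=0$ then $z=0$.
\end{proof}

By \eqref{eq:coer}, the form $\cB_k^0$ is coercive with constant $1/2$. Let $T:\cH\to\cW$ and $T_h:\cH\to\cW_h$ be its solution operators on these two spaces. They satisfy
\begin{equation}\label{eq:Tbound}
\triple{T\bg}_k+\triple{T_h\bg}_k\le Ck^{-1}\|\bg\|_\cH.
\end{equation}

\begin{lemma}\label{le:ell}
Let $kh\le1$ and $T\bg=(u,w)$. Then
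\begin{align}
\triple{(T-T_h)\bg}_k&\le Ch^{r}\|u\|_{H^{1+r}(\Omega)}\quad\text{for }r\in\{\alpha,1\},\text{ if }u\in H^{1+r}(\Omega),\label{eq:strang}\\
\|(T-T_h)\bg\|_\cH&\le Ck^{-2}(kh)^{2\alpha}\|\bg\|_\cH.\label{eq:L2}
\end{align}
\end{lemma}

\begin{proof}
We begin with two approximation properties. Given $\by=(v,W)\in\cW$, let $v_I$ be a piecewise linear quasi-interpolant of $v$. Put $\by_I=(v_I,W+\mathsf E(v_I-v))$, where $\mathsf E$ is an extension operator that is bounded in $L^2$ and in $H^1$. Then
\begin{equation}\label{eq:appr}
\by_I\in\cW\cap\cW_h,\qquad\triple{\by-\by_I}_k\le Ch^r\|v\|_{H^{1+r}(\Omega)}.
\end{equation}
Next, let $\eta\in H^1(\Omega)$ have mean zero on each boundary face of the mesh, and let $p\in H^{1+r}(\Omega)$. Then
\begin{equation}\label{eq:cons}
|\langle\partial_\nu p,\gamma\eta\rangle|\le Ch^r\|p\|_{H^{1+r}(\Omega)}\|\nabla\eta\|_{L^2(\Omega)}.
\end{equation}
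Indeed, on a boundary face $e$ of an element $K$ we may subtract from $\nabla p$ its mean over $K$. Since $r>1/2$, the remainder has $L^2(e)$ norm at most $Ch^{r-1/2}|\nabla p|_{H^r(K)}$. Also $\|\eta\|_{L^2(e)}\le Ch^{1/2}\|\nabla\eta\|_{L^2(K)}$. Summation gives \eqref{eq:cons}.

The pair $\bx=T\bg$ solves \eqref{eq:tri} with $s=k$ and $\rho\equiv1$. Thus $\|\Delta z\|\le C\|\bg\|_\cH$ and $\|\nabla z\|\le Ck^{-1}\|\bg\|_\cH$. Interpolating $\Delta z$ between $L^2$ and $H^{-1}$ in \eqref{eq:reg}, and using the Fourier transform for $w$, we find
\begin{equation}\label{eq:kreg}
\|u\|_{H^{1+\alpha}(\Omega)}\le Ck^{\alpha-1}\|\bg\|_\cH .
\end{equation}
Since $(k^2-\Delta)u=g_1$ in $\Omega$, Green's formula gives
\[
\cB_k^0(\bx,\by)=(\bg,\by)-\langle\partial_\nu u,\gamma W-\gamma v\rangle\qquad\forall\by\in H^1(\Omega)\times H^1(\R^d).
\]
For $\by\in\cW_h$ the last term is bounded by \eqref{eq:cons}. Coercivity, applied to $T_h\bg-\bx_I$, and \eqref{eq:appr} now give \eqref{eq:strang}.

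For \eqref{eq:L2}, take $\bg^*\in\cH$. Define $p\in H_0^1(\Omega)$ and $q\in H^2(\R^d)$ by
\[
(k^2-\Delta)p=-g_1^*,\qquad(k^2-\Delta)q=g_1^*+g_2^*,
\]
and set $\by=(q|_\Omega,q+1_\Omega p)\in\cW$. Both $p$ and $q$ obey the bound \eqref{eq:kreg}, with $\bg^*$ in place of $\bg$. Write $\be=(e_1,e_2)=(T-T_h)\bg$. By Green's formula,
\[
\cB_k^0(\be,\by)=a_{k,\R^d}(e_2,q)+a_{k,\Omega}(e_2-e_1,p)=(\bg^*,\be)+\langle\partial_\nu p,\gamma e_2-\gamma e_1\rangle .
\]
We have $\cB_k^0(\be,\by_I)=0$, because $\by_I\in\cW\cap\cW_h$. Moreover, $e_2-e_1$ has mean zero on each boundary face. Hence \eqref{eq:appr} and \eqref{eq:cons} give
\[
|(\bg^*,\be)|\le Ch^\alpha k^{\alpha-1}\|\bg^*\|_\cH\triple{\be}_k .
\]
Inserting \eqref{eq:strang} and \eqref{eq:kreg} proves \eqref{eq:L2}.
\end{proof}

\begin{theorem}\label{th:region}
There is $C_0\ge1$ such that \eqref{eq:JN} is uniquely solvable whenever
\begin{equation}\label{eq:region}
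\sigma\ge1\qquad\text{and}\qquad\sigma\ge C_0|s|\,(|s|h)^{2\alpha}.
\end{equation}
For such $s$,
\begin{align}
\|u_h\|_{|s|,\Omega}&\le C\sigma^{-1}\|f\|_{L^2(\Omega)},\label{eq:stab}\\
\|u-u_h\|_{H^1(\Omega)}+\|\lambda-\lambda_h\|_{H^{-1/2}(\Gamma)}&\le Ch|s|^3\|f\|_{L^2(\Omega)}.\label{eq:err}
\end{align}
\end{theorem}

\begin{proof}
Condition \eqref{eq:region} implies $kh\le1$. The difference $\cB_s-\cB_k^0$ contains no derivatives. It therefore equals $(M\bx,\by)$ for an operator $M$ on $\cH$ with $\|M\|\le Ck^2$. With $\bg=(f,0)$, problem \eqref{eq:var} reads
\[
(I+T_hM)\bx_h=T_h\bg .
\]
By Lemma \ref{le:cont}, $I+TM$ has the inverse $I-R(s)M$ on $\cH$, whose norm is at most $Ck/\sigma$. By \eqref{eq:L2}, $\|(T-T_h)M\|\le C(kh)^{2\alpha}$. If $C_0$ is large enough, a Neumann series gives
\begin{equation}\label{eq:inv}
\|(I+T_hM)^{-1}\|_{\cH\to\cH}\le Ck/\sigma .
\end{equation}
So \eqref{eq:var} is uniquely solvable, and $\|\bx_h\|_\cH\le C(\sigma k)^{-1}\|f\|$. Applying \eqref{eq:Tbound} to $\bx_h=T_h(\bg-M\bx_h)$ proves \eqref{eq:stab}.

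Let $\bx=R(s)\bg=(u|_\Omega,u)$ and $\bg'=\bg-M\bx$, so that $\bx=T\bg'$. The error $\be=\bx-\bx_h$ satisfies $(I+T_hM)\be=(T-T_h)\bg'$. By \eqref{eq:Tbound}, \eqref{eq:inv}, and \eqref{eq:strang} with $r=1$,
\[
\triple{\be}_k\le\triple{(T-T_h)\bg'}_k+Ck\|\be\|_\cH\le C\,\frac k\sigma\,h\|u\|_{H^2(\Omega)}.
\]
Equation \eqref{eq:lap} gives $\|u\|_{H^2(\R^d)}\le Ck\|f\|$, so $\triple{\be}_k\le Chk^2\|f\|$. Identity \eqref{eq:flux} also holds for $\lambda$ and $\bx$. Subtracting the two versions, we get $\|\lambda-\lambda_h\|_{H^{-1/2}(\Gamma)}\le Ck\triple{\be}_k$.
\end{proof}

\section{Singular frequencies on polygons}\label{sec:sing}

We now take $d=2$, $\rho\equiv1$, and the lowest-order pair. Every polygon has a convex corner. We place it at the origin $O$, so that near $O$ the domain is the sector $0<\arg x<\theta$, with $\theta<\pi$. Points of the plane are written as complex numbers. We first find a growing mode for a system with six unknowns on this sector, and then show that it survives inside a mesh of $\Omega$.

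For $0<\varepsilon<b\le1$, consider the boundary points
\[
Z=\varepsilon e^{i\theta},\quad O,\quad P_-=1-\varepsilon,\quad P=1,\quad P_+=1+\varepsilon,\quad R=1+b .
\]
In this order they determine five consecutive edges $e_0,\dots,e_4$. Let $X$ be the space of piecewise constants on these edges, extended by zero. Let $\phi$ be the hat function on the boundary that equals one at $P$ and is supported in $e_2\cup e_3$.

Write $\cV_0$ and $\cK_0$ for the boundary operators formed with $\Phi_0(x)=-\frac1{2\pi}\log|x|$. The operator $\cV_0$ is positive definite on densities of integral zero. Hence there are a unique real $\psi\in X$ and a unique real $c_0$ with
\begin{equation}\label{eq:equil}
\langle\psi,1\rangle=1,\qquad\langle\mu,\cV_0\psi\rangle=c_0\langle\mu,1\rangle\quad\forall\mu\in X.
\end{equation}
This $\psi$ is the discrete equilibrium density. The following lemma is proved in the appendix.

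\begin{lemma}\label{le:sign}
For every $\theta\in(0,\pi)$ there are $\varepsilon$ and $b$ such that
\[
\Theta:=\langle\psi,\phi\rangle\,\langle\psi,(\tfrac12-\cK_0)\phi\rangle<0 .
\]
\end{lemma}

Fix such $\varepsilon$ and $b$. For large $L$, put $A=Le^{3i\theta/5}$ and $B=Le^{2i\theta/5}$. Let $Q$ be the union of the triangles $P_-PA$, $PBA$ and $PP_+B$, and let $\varphi$ be the piecewise linear nodal function of $P$ on $Q$. Its trace is $\phi$. Let $\mathsf A_0(s)$ be the $6\times6$ matrix of \eqref{eq:JN} for the spaces $\operatorname{span}\{\varphi\}$ and $X$.

\begin{lemma}\label{le:local}
If $L$ is large enough, $\det\mathsf A_0$ has an isolated zero $s_*\in\C_+$.
\end{lemma}

\begin{proof}
Put $\mathsf a=\int_Q|\nabla\varphi|^2$ and $\mathsf m=\int_Q\varphi^2$. Two triangles of $Q$ have base $\varepsilon$ and height of order $L$, and the third has sides of order $L$ and angles bounded below. Hence
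\[
\mathsf a\asymp L,\qquad\mathsf m\asymp L^2,\qquad\omega:=\sqrt{\mathsf a/\mathsf m}\asymp L^{-1/2}.
\]
Let $\lambda(s)\in X$ solve $\langle\mu,\cV(s)\lambda(s)\rangle=\langle\mu,(\frac12-\cK(s))\phi\rangle$ for all $\mu\in X$, and put $q(s)=\langle\lambda(s),\phi\rangle$. The function $q$ does not depend on $L$. Eliminating the boundary unknowns shows that $\det\mathsf A_0(s)$ is the product of the determinant of $\cV(s)$ on $X$ and
\[
F(s):=\mathsf a+s^2\mathsf m+q(s).
\]

The kernel $\Phi_s(x)=\frac1{2\pi}K_0(s|x|)$ continues analytically to $|\arg s|<\pi$. For bounded $x$, $|\arg s|\le3\pi/4$ and $s\to0$, the series for $K_0$ gives
\[
\Phi_s=\Phi_0+\ell(s)+O(|s|^{3/2}),\qquad\nabla\Phi_s=\nabla\Phi_0+O(|s|^{3/2}),
\]
where $\ell(s)=-\frac1{2\pi}(\log(s/2)+\gamma_E)$ and $\gamma_E$ is Euler's constant.

Split $X$ into the densities of integral zero and the multiples of $\psi$. By \eqref{eq:equil}, this splitting is orthogonal for the form $\langle\mu,\cV_0\lambda\rangle+\ell(s)\langle\mu,1\rangle\langle\lambda,1\rangle$. On the first summand the form is real, positive definite and independent of $s$. On $\psi$ it takes the value $c_0+\ell(s)$. Its inverse is thus bounded as $s\to0$, and
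\[
q(s)=q_\infty+\frac{\Theta}{c_0+\ell(s)}+O(|s|^{3/2}),\qquad q_\infty\in\R .
\]
In particular $q$ is analytic and bounded for small $s$ in this sector. Since $\im\ell(i\omega)=-1/4$ and $\Theta<0$,
\begin{equation}\label{eq:wrong}
\im q(i\omega)=\frac{\Theta}{4|c_0+\ell(i\omega)|^2}+O(\omega^{3/2})\le-\frac{c}{(\log L)^2}
\end{equation}
for large $L$.

On the circle $|s-i\omega|=C'\omega/\mathsf a$ we have $|\mathsf a+s^2\mathsf m|\ge C'$ once $L$ is large. Take $C'$ larger than the bound on $|q|$. By Rouch\'e's theorem, $F$ has exactly one zero $s_*$ inside the circle. Cauchy's estimate on the disc $|s-i\omega|\le\omega/2$ gives $q(s_*)=q(i\omega)+O(1/L)$. By \eqref{eq:wrong}, $\im q(s_*)<0$ for large $L$. Taking imaginary parts in $F(s_*)=0$,
\[
2\mathsf m\,\re s_*\,\im s_*=-\im q(s_*)>0 .
\]
Since $\im s_*>0$, we conclude that $\re s_*>0$.
\end{proof}

\begin{theorem}\label{th:sing}
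For every polygon $\Omega$ there are a compact set $\mathcal C\subset\C_+$ and a shape-regular, quasi-uniform family of triangulations, with mesh sizes $h_n=2^{-n}h_0$, that have the following property. For each $n$, the lowest-order coupling has a singular frequency $s_n$ with $h_ns_n\in\mathcal C$. In particular, $\re s_n\ge c/h_n$.
\end{theorem}

\begin{proof}
Fix $L$ as in Lemma \ref{le:local}. Choose a closed disc $\mathbb D\subset\C_+$ centred at $s_*$, such that $\det\mathsf A_0\ne0$ on $\partial\mathbb D$. One large parameter $H$ remains to be chosen. Constants below may depend on $\Omega,\varepsilon,b,L$ and $\mathbb D$, but not on $H$, $n$ or $s\in\mathbb D$.

\emph{The meshes.} Cut a small isosceles triangle with legs $r_0$ off the corner $O$, and triangulate the remaining polygon using only its vertices. Refine this mesh $n$ times by joining midpoints of edges. Dilate it by $1/d_n$, where $d_n=2^{-n}r_0/H$. We obtain a mesh of a polygon $\Omega_n$ with boundary $\Gamma_n$. All its triangles have diameter and inradius of order $H$. The only triangle at $O$ is $OF_1F_2$, with $F_1=H$ and $F_2=He^{i\theta}$.

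We subdivide this triangle. Put
\[
G_1=\tfrac12H\cos(\theta/2)\,e^{i\theta/5},\qquad G_2=\tfrac12H\cos(\theta/2)\,e^{4i\theta/5}.
\]
Use the three triangles of $Q$, together with
\begin{gather*}
F_2ZG_2,\quad ZOG_2,\quad OP_-G_2,\quad P_-AG_2,\\
ABG_1,\quad BP_+G_1,\quad P_+RG_1,\quad RF_1G_1,\\
AG_1G_2,\quad G_1F_1F_2,\quad G_1F_2G_2 .
\end{gather*}
The points $G_1,B,A,G_2$ lie in directions of increasing angle. So, for $L$ large and then $H$ large, all fourteen triangles are positively oriented as listed. Each inner edge occurs once in each direction, and the other edges run once around $OF_1F_2$. The triangles therefore form a triangulation. No node has been added on $F_1F_2$, so the whole mesh is conforming. It has two properties:
\begin{itemize}
\item[(i)] every node except $P$ is a vertex of a triangle of area at least $cH$;
\item[(ii)] every boundary edge except $e_0,\dots,e_4$ has length of order $H$, and belongs to a triangle of area at least $cH^2$.
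\end{itemize}

\emph{Splitting the spaces.} Write the discrete spaces on $\Omega_n$ as $\operatorname{span}\{\varphi\}\oplus V'$ and $X\oplus X'$. Here $V'$ is spanned by the other nodal functions, and $X'$ by the indicator functions of the other boundary edges. Give $V'$ the norm of $H^1(\Omega_n)$, and $X'$ the norm of $L^2(\Gamma_n)$. By (i) and (ii), for $v\in V'$ and $\mu'\in X'$,
\begin{equation}\label{eq:small}
\|v\|_{L^\infty}+\|v\|_{H^1(Q)}+\|\gamma v\|_{L^2(\Gamma_n)}\le CH^{-1/2}\|v\|,\qquad
\|\mu'\|_{L^\infty}\le CH^{-1/2}\|\mu'\|.
\end{equation}

The operator $\cK(s)$ is bounded on $L^2(\Gamma_n)$, uniformly in $n$ and $H$. To see this, note that its kernel vanishes when $x$ and $y$ lie on the same side of the polygon. Otherwise it is at most $C|x-y|^{-1}e^{-c|x-y|}$. For adjacent sides the bound follows from Hilbert's inequality, and for the other pairs of sides from Schur's test. The exponential decay of the kernels also gives
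\[
\|\cK(s)\phi\|_{L^1(\Gamma_n)}\le C,\qquad\|\cV(s)\mu\|_{L^1(\Gamma_n)}\le C\|\mu\|_{L^2}\quad(\mu\in X).
\]
Together with \eqref{eq:small} and the symmetry of $\cV(s)$, these bounds show that each of the couplings
\[
a_{s,\Omega_n}(\varphi,v),\quad\langle\tilde\mu,\gamma v\rangle,\quad\langle\tilde\mu,(\tfrac12-\cK(s))\gamma v\rangle,\quad\langle\mu',\cK(s)\phi\rangle,\quad\langle\mu',\cV(s)\mu\rangle
\]
is $O(H^{-1/2})$, for unit vectors $v\in V'$, $\mu\in X$, $\mu'\in X'$ and $\tilde\mu\in X\oplus X'$. Also $\langle\mu',\phi\rangle=0$. In real orthonormal bases of $V'$ and $X'$, the matrix of \eqref{eq:JN} is therefore
\begin{equation}\label{eq:block}
\operatorname{diag}\big(\mathsf A_0(s),\ a_{s,\Omega_n}|_{V'},\ \cV(s)|_{X'}\big)+O(H^{-1/2}),
\end{equation}
where the remainder is measured in the operator norm.

\emph{The last two blocks.} We rescale these by $\bar s$ and $s$. By \eqref{eq:resc}, the first is then uniformly coercive. For the second, let $\mu'\in X'$. On each edge $e$ in (ii), take the product of three factors: the constant $\bar\mu'|_e$, a fixed nonnegative bump function scaled to the middle third of $e$, and a fixed cutoff of unit width in the normal direction. For large $H$ these products have disjoint supports, and each meets $\Gamma_n$ only in its own edge. Their sum $W$ satisfies
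\[
\|W\|_{H^1(\R^2)}\le C\|\mu'\|,\qquad\langle\mu',\gamma W\rangle\ge c\|\mu'\|^2 .
\]
By \eqref{eq:pot}, $\|\mathcal S(s)\mu'\|_{|s|,\R^2}\ge c\|\mu'\|$. Then \eqref{eq:Vpos} gives $\re(s\langle\bar\mu',\cV(s)\mu'\rangle)\ge c\|\mu'\|^2$. Both blocks thus have uniformly bounded inverses.

\emph{Conclusion.} For large $H$ we can eliminate the unknowns in $V'\times X'$ from \eqref{eq:block}, for all $s\in\mathbb D$. The Schur complement is an analytic $6\times6$ matrix equal to $\mathsf A_0(s)+O(H^{-1/2})$. Fix $H$ so large that Rouch\'e's theorem applies to its determinant on $\partial\mathbb D$, for every $n$. We obtain a singular frequency $\hat s_n\in\mathbb D$ on $\Omega_n$.

Undoing the dilation gives a mesh of $\Omega$ with the singular frequency $s_n=\hat s_n/d_n$. Since $H$ is now fixed, every triangle is similar to one in a finite list, and has diameter of order $2^{-n}$. The family is therefore shape-regular and quasi-uniform, and $h_n/d_n$ does not depend on $n$.
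\end{proof}

\section{Results in the time domain}\label{sec:time}

Fix $T>0$. A source $f$ is called \emph{admissible} if $f\in C^\infty(\R;L^2(\Omega))$ has compact support in $[0,\infty)$. We use the following case of Lubich's theorem \cite[Theorem 3.1]{Lu94}. If an operator-valued symbol is analytic and polynomially bounded in $\re s\ge1$, then its BDF$p$ convolution quadrature, $p=1,2$, has error $O(\tau^p)$ on bounded time intervals for smooth causal data.

\begin{theorem}[Convergence]\label{th:conv}
Let $d=2,3$, let $\rho$, $V_h$ and $X_h$ be as in Section \ref{sec:gov}, and let $\alpha$ be as in \eqref{eq:reg}. There is $C_1$, depending only on $\Omega$, $\rho$ and the shape regularity, with the following property. Suppose that $\tau\le1/4$ and
\[
\tau\ge C_1h\quad\text{for BDF1},\qquad
\tau\ge C_1h^\beta,\quad\beta=\frac{8\alpha}{3+6\alpha},\quad\text{for BDF2}.
\]
Then the fully discrete solution is well defined. For admissible $f$ it satisfies
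\begin{gather}
\sum_{j\ge0}e^{-4t_j}\|u_h^j\|^2_{H^1(\Omega)}\le C\sum_{j\ge0}e^{-4t_j}\|f(t_j)\|^2_{L^2(\Omega)},\label{eq:tstab}\\
\max_{t_j\le T}\Big(\|u(t_j)-u_h^j\|_{H^1(\Omega)}+\|\lambda(t_j)-\lambda_h^j\|_{H^{-1/2}(\Gamma)}\Big)\le C_{T,f}\,(h+\tau^p).\label{eq:terr}
\end{gather}
\end{theorem}

\begin{proof}
Put $z=1-\zeta$, so that $2\re z=|z|^2+1-|\zeta|^2$. For BDF1, $\delta=z$. For BDF2 and $|\zeta|\le1$,
\[
\re\delta=\tfrac12(1-|\zeta|^2)+(\re z)^2,\qquad|z|\le|\delta|\le2|z| .
\]
If $|\zeta|\le e^{-2\tau}$, then $1-|\zeta|^2\ge2\tau$. Hence $s=\delta(\zeta)/\tau$ satisfies
\[
\sigma\ge1+\tfrac12\tau|s|^2\quad(\text{BDF1}),\qquad\sigma\ge1+\tfrac1{64}\tau^3|s|^4\quad(\text{BDF2}).
\]
For BDF1 we also have $|s|\le2/\tau$. If $C_1\ge2C_0$, then $|s|h\le1$ and
\[
C_0|s|(|s|h)^{2\alpha}\le C_0h|s|^2\le\sigma .
\]
For BDF2, we have $\sigma\ge(\tau^3|s|^4/64)^{(1+2\alpha)/4}$. Since $3\beta(1+2\alpha)/4=2\alpha$, this is at least $C_0|s|(|s|h)^{2\alpha}$ when $C_1$ is large.

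In both cases \eqref{eq:region} holds on the whole disc $|\zeta|\le e^{-2\tau}$. The solution of \eqref{eq:JN} is thus analytic in $\zeta$ there. Parseval's identity on the boundary circle and \eqref{eq:stab} give \eqref{eq:tstab}.

Now apply the same quadrature to the exact solution operator $f\mapsto(u|_\Omega,\lambda)$ of \eqref{eq:lap}. By Lubich's theorem, the result is within $O(\tau^p)$ of the solution of \eqref{eq:wave}. Let $E^j$ be its difference from $(u_h^j,\lambda_h^j)$, and let $\hat f(\zeta)=\sum_jf(t_j)\zeta^j$. On the circle $\zeta=e^{-2\tau+i\vartheta}$, Cauchy's formula and \eqref{eq:err} give
\[
e^{-2t_j}\|E^j\|\le Ch\int_{-\pi}^{\pi}|s|^3\|\hat f\|\,d\vartheta
\le Ch\Big(\int_{-\pi}^{\pi}\frac{d\vartheta}{|s|^2}\Big)^{1/2}\Big(\int_{-\pi}^{\pi}|s|^8\|\hat f\|^2\,d\vartheta\Big)^{1/2}.
\]
Here $|s|\asymp|1-\zeta|/\tau\asymp1+|\vartheta|/\tau$, so the first integral on the right is $O(\tau)$. By Parseval's identity for the fourth backward differences of $f$, the second is at most $C\tau^{-1}\sup_t\|f^{(4)}(t)\|^2$. This proves \eqref{eq:terr}.
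\end{proof}

\begin{theorem}[Divergence]\label{th:div}
Let $\Omega$ be any polygon and let $\rho\equiv1$. Use the lowest-order pair on the meshes of Theorem \ref{th:sing}, with time steps $\tau_n=\kappa h_n$. For the trapezoidal rule let $\kappa>0$ be arbitrary. For BDF1 and BDF2 let $0<\kappa<\kappa_0$, where $\kappa_0>0$ depends only on the family of meshes. Then there are $c>0$ and an admissible source $f$, independent of $n$, such that
\[
\limsup_{n\to\infty}\ e^{-c/h_n}\max_{t_j\le T}\|u_{h_n}^j\|_{L^2(\Omega)}=\infty .
\]
\end{theorem}

\begin{proof}
The scheme is well defined by Corollary \ref{co:sector}. We drop the index $n$ from $h$ and $\tau$.

The numbers $\tau s_n$ lie in the compact set $\kappa\mathcal C\subset\C_+$. There are $r<1$ and points $\zeta_n$ with
\[
\delta(\zeta_n)=\tau s_n,\qquad0<|\zeta_n|\le r .
\]
For the trapezoidal rule this holds because $\delta$ maps the unit disc conformally onto $\C_+$. For the BDF methods, invert $\delta$ near $\zeta=1$. This gives $\zeta_n=1-\tau s_n+O(\kappa^2)$, which suffices when $\kappa$ is small. In all cases $\zeta_n\ne0$, because $s_n$ is not real.

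By \eqref{eq:Vpos} we can eliminate $\lambda_h$ from \eqref{eq:JN} for every $s\in\C_+$. This leaves an equation $Y(s)u_h=f$ in the dual of $V_h$, where $Y$ is analytic on $\C_+$ and $Y(s_n)$ is singular. Write $Y(\delta(\zeta)/\tau)=\sum_jY_j\zeta^j$ for $|\zeta|<1$. The scheme is
\[
\sum_{i\le j}Y_{j-i}u_h^i=f(t_j),\qquad j\ge0 .
\]

Give $V_h$ the $L^2$ norm. For $\sigma\ge1$, the norms of $\cK(s)$ and of the Galerkin inverse of $\cV(s)$ in the natural trace spaces are bounded by a power of $|s|$ \cite{BH86,Sa16}. On the circle $|\zeta|=r_1:=r^{1/4}$, the product $hs$ stays in a compact subset of $\C_+$. The inverse inequality in $V_h$ and Cauchy's estimate therefore give, for large $n$,
\[
\|Y_j\|\le Ch^{-m}r_1^{-j},
\]
with $C$ and $m$ independent of $n$ and $j$.

Choose $v_n\in V_h$ of unit norm that annihilates the range of $Y(s_n)$. Let $J=\lfloor T/\tau\rfloor$. Apply $Y(\delta(\zeta)/\tau)$ to the polynomial $\sum_{i\le J}u_h^i\zeta^i$, set $\zeta=\zeta_n$, and test with $v_n$. The result is
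\[
0=\sum_{j\le J}(f(t_j),v_n)\,\zeta_n^j+\sum_{j>J}\zeta_n^j\sum_{i\le J}(Y_{j-i}u_h^i,v_n).
\]
Consequently,
\begin{equation}\label{eq:tail}
\Big|\sum_{j\le J}(f(t_j),v_n)\,\zeta_n^j\Big|\le Ch^{-m}\Big(\frac{|\zeta_n|}{r_1}\Big)^J\max_{i\le J}\|u_h^i\| .
\end{equation}

Let $\chi\ge0$ be smooth, supported in $(0,T/2)$, and equal to one on $[T/8,T/4]$. Take
\[
f_n(t)=\chi(t)\,e^{-i(t/\tau)\arg\zeta_n}\,\bar v_n .
\]
For this source and large $n$, the left side of \eqref{eq:tail} is at least $|\zeta_n|^{J/2}$. Hence
\[
\max_{i\le J}\|u_h^i\|\ge C^{-1}h^mr^{-J/4},\qquad\text{whereas}\qquad\sup_t\|f_n^{(l)}(t)\|\le C_lh^{-l}\quad\text{for every }l.
\]
Choose $0<c<T|\log r|/(4\kappa)$. Consider the Fr\'echet space of admissible sources supported in $[0,T]$. The continuous seminorms $f\mapsto e^{-c/h_n}\max_{t_j\le T}\|u^j_{h_n}\|$ on this space are not equicontinuous, by the last display. By the Banach--Steinhaus theorem, they are unbounded at some $f$.
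\end{proof}

\begin{rem}
(a) Both theorems apply to the meshes of Theorem \ref{th:sing}. On these meshes, BDF1 with $\tau=\kappa h$ converges for large $\kappa$ and diverges for small $\kappa$. The condition $\tau\ge C_1h$ is therefore sharp, up to the value of the constant.

(b) The instability is caused by the coupling. On the same meshes the symmetric coupling is stable without a lower bound on $\tau$ \cite{HS16}, and the Johnson--N\'ed\'elec coupling for the Laplace equation is stable \cite{Sa09}.

(c) Some questions remain. The counterexample is two-dimensional. Its meshes have shape and quasi-uniformity constants that are independent of $h$ but large, and we make no claim of instability on uniform meshes. For BDF2, the range between $\tau\approx h$ and $\tau\approx h^\beta$ is not decided here.
\end{rem}

\appendix
\section{The discrete equilibrium density}

We prove Lemma \ref{le:sign}. For densities $\mu$ and $\mu'$, write
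\[
I(\mu,\mu')=2\pi\langle\mu,\cV_0\mu'\rangle=-\iint\log|x-y|\,\mu(x)\mu'(y)\,d\Gamma_x\,d\Gamma_y .
\]
The uniform density of unit mass on a segment of length $l$ has energy $\frac32-\log l$. Its logarithmic potential at an endpoint is $1-\log l$.

\subsection{Two edges}

Put uniform masses $1-m$ and $m$ on $[0,1]$ and $[1,1+b]$, where $0<b\le1$. Let $\Psi$ be their logarithmic potential. The mutual energy of the two unit densities is
\[
-\frac1b\int_0^1\!\!\int_0^b\log(x+y)\,dy\,dx=\frac32-g,\qquad
g:=\frac{(1+b)^2\log(1+b)-b^2\log b}{2b}.
\]
Clearly $g>0$. By Jensen's inequality the mutual energy is at least $-\log\frac{1+b}2\ge0$, so $g\le3/2$. The means of $\Psi$ over the two edges have a common value $c_b$ exactly when
\[
m=\frac{g}{2g-\log b}\in(0,\tfrac12],\qquad c_b=\frac32-mg .
\]
We have $\Psi(0)\le1-m$ and $\Psi(1)=1-m\log b$. Hence
\begin{equation}\label{eq:two}
c_b-\Psi(0)\ge\tfrac12-m(g-1)\ge\tfrac14,\qquad c_b-\Psi(1)=\tfrac12-(1-m)g .
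\end{equation}
At $b=1$ the last quantity is $\frac12-\log2<0$. As $b\to0$, we have $g=\frac12+O(b|\log b|)$ and $m\sim1/(2|\log b|)$. So the same quantity is positive at some $b_0\in(0,1)$.

\subsection{Five edges}

Let $\mu_j$ be the uniform density of unit mass on $e_j$. Put $\mu_+=\frac12(\mu_2+\mu_3)$ and $\mu_-=\mu_2-\mu_3$. With $\Lambda=\log(1/\varepsilon)$, write
\[
\psi=m_1\mu_1+m_4\mu_4+\Lambda^{-1}(q_0\mu_0+q_+\mu_+)+q_-\mu_- .
\]
Then \eqref{eq:equil} is a linear system for $(m_1,m_4,2\pi c_0,q_0,q_+,q_-)$.

Let $\varepsilon\to0$. The following statements hold uniformly for $b\in[b_0,1]$:
\begin{gather*}
I(\mu_0,\mu_0)=\Lambda+O(1),\qquad I(\mu_+,\mu_+)=\Lambda+O(1),\qquad I(\mu_0,\mu_+)=O(1),\\
I(\mu_-,\mu_-)=4\log2,\qquad I(\mu_-,\mu_+)=0,\qquad I(\mu_-,\mu_j)\to0\quad(j=0,1,4).
\end{gather*}
Moreover, the potentials of $\mu_1$ and $\mu_4$ converge uniformly on bounded sets to the continuous potentials of the two unit densities of the previous subsection. The coefficients of the system therefore converge uniformly. The limit consists of the two-edge system for $(m_1,m_4,2\pi c_0)$, followed by
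\[
q_0+\Psi(0)=c_b,\qquad q_++\Psi(1)=c_b,\qquad q_-=0 .
\]
The limit system is invertible, so the solutions converge uniformly as well.

By \eqref{eq:two}, we can now fix $\varepsilon<b_0$ so small that
\[
q_0>0\ \text{ for all }b\in[b_0,1],\qquad q_+>0\ \text{ at }b=b_0,\qquad q_+<0\ \text{ at }b=1 .
\]
The function $\phi$ has mean $1/2$ on each of $e_2$ and $e_3$. Hence $\langle\psi,\phi\rangle=q_+/(2\Lambda)$. The kernel of $\cK_0$ is $(x-y)\cdot\nu(y)/(2\pi|x-y|^2)$. For $y$ in the support of $\phi$, it vanishes when $x\in e_1\cup\dots\cup e_4$ and is negative when $x\in e_0$. So $\xi:=-\langle\mu_0,\cK_0\phi\rangle$ is positive and independent of $b$, and
\[
\Theta=\frac{q_+}{2\Lambda^2}\Big(\frac{q_+}{4}+\xi q_0\Big).
\]
The coefficients $q_0$ and $q_+$ depend continuously on $b$. Let $b_*$ be the largest zero of $q_+$ in $[b_0,1]$. For $b$ slightly larger than $b_*$ we have $-4\xi q_0<q_+<0$, and therefore $\Theta<0$. \qed

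\end{document}
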